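# The Fluted Fragment with Transitivity, Equality and Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluted fragment extended simultaneously with one transitive relation, equality and counting quantifiers. We show that its satisfiability and finite satisfiability problems are decidable, and we determine their complexity for every number $m\ge2$ of variables. Both problems are 2-NExpTime-complete for $m=2$ and $(m-1)$-NExpTime-complete for $m\ge3$. The two-variable lower bound needs no equality, and no counting beyond "at most one". Without counting, the complexity is unchanged for $m\ge3$, but for $m=2$ both problems become ExpSpace-complete.

## 1. Introduction

A first-order formula is *fluted* if, informally, each of its atoms takes as arguments the most recently quantified variables, in their order of quantification. With counting quantifiers, fluted formulas can make statements such as the following.

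*No maintainer reports any bug to more than two vendors:*
$$\forall x_1(\mathrm{maint}(x_1)\to\forall x_2(\mathrm{bug}(x_2)\to\exists_{\le2}x_3(\mathrm{vendor}(x_3)\wedge\mathrm{reports}(x_1,x_2,x_3)))).$$

*Every project depends on all but at most one library:*
$$\forall x_1(\mathrm{project}(x_1)\to\exists_{\le1}x_2(\mathrm{library}(x_2)\wedge\neg\mathrm{dep}(x_1,x_2))).$$

They cannot state that dependence is transitive, so transitivity must be imposed as a condition on structures.

The fragment goes back to Quine [14], and the definition now in use is Purdy's [13]. Pratt-Hartmann, Szwast and Tendera [9] showed that satisfiability for its $m$-variable part $\mathcal{FL}^m$ is $\lfloor m/2\rfloor$-NExpTime-hard, and is in $(m-2)$-NExpTime for $m\ge3$. Decidability survives the addition of counting [8] and of periodic counting [5].

The work closest to ours is that of Pratt-Hartmann and Tendera. In [11] they add one transitive relation and equality, obtaining a logic $\mathcal{FL}^m_=1\mathrm T$ that lacks the finite model property. They place its satisfiability problem in $m$-NExpTime and its finite satisfiability problem in $(m+1)$-NExpTime. In [12] they add one transitive relation and counting, but not equality. That logic, $\mathcal{FLC}^m1\mathrm T$, has the finite model property and is in $(m+1)$-NExpTime. They also show there that $\mathcal{FL}^21\mathrm T$ is ExpSpace-hard. None of these upper bounds is matched by the lower bounds of [9, 12], and we know of no published decision procedure for $\mathcal{FLC}^m_=1\mathrm T$, which has all three features.

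Results on neighbouring logics do not supply one. Michaliszyn [7] recently showed that two-variable logic with one transitive relation is decidable in 2-ExpSpace. However, adding counting to that logic gives undecidability, because inverse relations are available [4]. Graded modal and description logics that count along a transitive relation are in NExpTime [2, 3], but they cannot count *non*-successors, as our second example does.

We settle the complexity of all these fluted logics.

**Theorem 1.** *For each fixed $m\ge2$, the satisfiability and finite satisfiability problems of the logics in Table 1 are complete for the classes shown.*

| Logic | Earlier upper bound | $m=2$ | $m\ge3$ |
|---|---|---|---|
| $\mathcal{FLC}^m_=1\mathrm T$ | none known to us | 2-NExpTime | $(m-1)$-NExpTime |
| $\mathcal{FLC}^m1\mathrm T$ | $(m+1)$-NExpTime [12] | 2-NExpTime | $(m-1)$-NExpTime |
| $\mathcal{FL}^m_=1\mathrm T$ | Sat: $m$-NExpTime; FinSat: $(m+1)$-NExpTime [11] | ExpSpace | $(m-1)$-NExpTime |
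| $\mathcal{FL}^m1\mathrm T$ | $m$-NExpTime [10, 11] | ExpSpace | $(m-1)$-NExpTime |

*Table 1. Overview. The ExpSpace lower bound is quoted from [12]. All other bounds in the last two columns are proved below.*

The two principal steps concern counting. The first is a small-model theorem that tolerates numerical bounds on both successors and non-successors (Section 3.2). The second is the observation that counting non-successors lets a two-variable sentence force the *uniqueness* of doubly exponentially many elements (Section 4.1).

Several ingredients are borrowed. Removing variables one at a time, and summarizing a tuple by a profile, come from [5, 8, 9]. Choosing transitive witnesses so that their depth is bounded is familiar from modal logic [3, 6]. The cells of Section 3.4 adapt the clique-super-types of [11]. Section 4.2 uses nested binary counters as in [9], with a more economical way of comparing them.

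## 2. Preliminaries

Signatures are relational. Fix variables $x_1,x_2,\dots$. The sets $\mathcal{FLC}_=^{[k]}$ ($k\ge0$) are the smallest satisfying the following conditions:

1. every atom, possibly an equality, whose argument sequence is a suffix of $x_1\cdots x_k$ is in $\mathcal{FLC}_=^{[k]}$;
2. $\mathcal{FLC}_=^{[k]}$ is closed under Boolean combinations;
3. if $\varphi\in\mathcal{FLC}_=^{[k+1]}$, then $\exists_{\ge M}x_{k+1}\varphi$ and $\exists_{\le M}x_{k+1}\varphi$ are in $\mathcal{FLC}_=^{[k]}$.

Numbers are written in binary, and $\exists$, $\forall$ abbreviate $\exists_{\ge1}$, $\exists_{\le0}\neg$. The logic $\mathcal{FLC}^m_=1\mathrm T$ consists of the sentences using only $x_1,\dots,x_m$, with a distinguished binary predicate $T$ that must be interpreted as a transitive relation. We drop the subscript if equality is absent, and the letter $\mathcal C$ if the only quantifiers are $\exists$ and $\forall$.

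Put $t_0(n)=n$ and $t_{k+1}(n)=2^{t_k(n)}$. A quantity is *$k$-fold exponential* if it is at most $t_k(p(n))$ for a polynomial $p$, where $n$ is the input size.

### 2.1. Variable-free syntax and normal form

The arguments of a fluted atom are determined by its position, so we may omit them. We write $\forall^k$ for $k$ universal quantifiers. A sentence is in *normal form* if it has no proposition letters and has the shape
$$\bigwedge_i\forall^{m-1}\big(\mu_i\to\exists_{\bowtie_iM_i}\gamma_i\big),\tag{1}$$
where $\mu_i$ and $\gamma_i$ are quantifier-free and each $\bowtie_i$ is $\ge$ or $\le$.

**Lemma 2.** *From an $\mathcal{FLC}^m_=1\mathrm T$-sentence $\varphi$ one can non-deterministically compute, in polynomial time, a sentence* (1) *such that $\varphi$ has a model with domain $A$ if and only if some outcome does. If $\varphi$ has no counting, only $\exists_{\ge1}$ and $\exists_{\le0}$ occur in* (1).

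*Proof.* Express all quantifiers using $\exists_{\ge M}$ with $M\ge1$. Working outwards, replace each subformula $\exists_{\ge M}\gamma\in\mathcal{FLC}_=^{[k]}$ by a fresh $k$-ary predicate $p$, and add $\forall^k(p\to\exists_{\ge M}\gamma)$ and $\forall^k(\neg p\to\exists_{\le M-1}\gamma)$. Pad these conjuncts with vacuous leading quantifiers. Finally, guess and substitute the truth values of all proposition letters. ∎

### 2.2. Fluted types and cliques

A *fluted $k$-type* is a truth assignment to the predicates of arity at most $k$, including $T$ and $=$ when $k\ge2$. Each $k$-tuple $\bar a$ in a structure has a fluted type $\mathrm{ftp}[\bar a]$, obtained by evaluating each predicate on the appropriate suffix of $\bar a$.

In a preorder $\preceq$, we say that $b$ is *above* $a$ if $a\preceq b$. We write $a\prec b$ if moreover $b\not\preceq a$. A *clique* is a class of elements all above one another. The reflexive closure of a transitive relation $T$ is a preorder. Conversely, a preorder and a choice of elements satisfying $T(a,a)$ define a transitive relation exactly when every element of every non-singleton clique is chosen.

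## 3. The decidability of fluted logic with one transitive relation, equality and counting

We begin with a combinatorial problem about coloured preorders (Section 3.1) and bound the size of its solutions (Section 3.2). We then reduce satisfiability to this problem (Section 3.3). Section 3.4 treats the two-variable case without counting.

### 3.1. Schemes and their realizations

A *box* over a finite set $E$ is a pair $(W,F)$, where $W$ is a finite multiset over $E$ and $F\subseteq E$. Its *weight* is $|W|$. A function with values in $E$ *fits* the box if its domain has a subset, the set of *witnesses*, on which the multiset of values is $W$, and outside which all values lie in $F$.

A *scheme* consists of a number $N\ge1$, a finite set $E$ of *labels* partitioned into $E^+$ and $E^-$, and a finite set $C$ of *colours*. Each colour $c$ has a set $\mathrm{In}(c)\subseteq E$ and a box $(W_c,F_c)$ of weight at most $N$, and is declared *reflexive* or not.

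A *frame* is a non-empty set $A$ with a preorder $\preceq$ and a colouring $\chi:A\to C$. An element $b$ *receives* $e$ if $e\in\mathrm{In}(\chi(b))$. It is an *$e$-candidate* for $a$ if it receives $e$, is distinct from $a$, and is above $a$ exactly when $e\in E^+$.

An element $a$ is *served* if some $\lambda_a:A\setminus\{a\}\to E$ fits the box of $\chi(a)$ and makes each $b$ a $\lambda_a(b)$-candidate for $a$. We then fix such a $\lambda_a$ and a set $X(a)$ of witnesses. A *realization* is a frame in which all elements are served and non-singleton cliques contain only reflexive colours.

Write $\mathrm{Pos}(c,d)$ if $F_c\cap\mathrm{In}(d)$ meets $E^+$, and $\mathrm{Neg}(c,d)$ if it meets $E^-$. A pair $(a,b)$ of distinct elements is *regular* if either $a\preceq b$ and $\mathrm{Pos}(\chi(a),\chi(b))$, or $a\not\preceq b$ and $\mathrm{Neg}(\chi(a),\chi(b))$. If $a$ is served, then $(a,b)$ is regular for all $b\notin X(a)\cup\{a\}$.

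We use *many* to mean at least $N+2$, and put $\#Y=\min(|Y|,N+2)$. The following fact about a served element $a$ will be used repeatedly. If many elements of colour $d$ are above $a$, then $\mathrm{Pos}(\chi(a),d)$. If many are not above $a$, then $\mathrm{Neg}(\chi(a),d)$.

**Lemma 3.** *Let $a$ be an element of a frame, $X\subseteq A\setminus\{a\}$ and $\lambda:X\to E$. Suppose that*

1. *each $b\in X$ is a $\lambda(b)$-candidate for $a$, and the multiset of values of $\lambda$ is included in $W_{\chi(a)}$;*
2. *$(a,b)$ is regular for all $b\notin X\cup\{a\}$;*
3. *$a$ has at least $N$ $e$-candidates whenever $e$ occurs more often in $W_{\chi(a)}$ than as a value of $\lambda$.*

*Then $a$ is served.*

*Proof.* Assign the missing members of $W_{\chi(a)}$ one at a time. Fewer than $N$ elements are in use at each step, so an unused candidate exists. By regularity, all remaining elements can be labelled from $F_{\chi(a)}$. ∎

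To describe infinite realizations finitely, we let certain cliques stand for infinite ascending sequences. A *quasi-realization* is a frame with a set of *open* elements such that:

- **(Q1)** every element is served;
- **(Q2)** every non-singleton clique consists either of open elements, or of non-open elements with reflexive colours;
- **(Q3)** for every open $b$ and every $a$, including $a=b$, we have $\mathrm{Pos}(\chi(a),\chi(b))$ if $a\preceq b$, and $\mathrm{Neg}(\chi(a),\chi(b))$ unless $a\prec b$.

Realizations are precisely the quasi-realizations without open elements.

**Lemma 4.** *A scheme with a quasi-realization has a realization.*

*Proof.* Replace each open $b$ by copies $(b,i)$, $i\in\mathbb N$. Keep the order between different cliques and within non-open cliques. Within an open clique, put $(b,i)$ strictly below $(b',j)$ if $i<j$, and leave distinct copies with the same index incomparable. The only non-singleton cliques left are the non-open ones.

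Let $u$ be a copy $(a,i)$, or a non-open element $a$, in which case put $i=0$. As witnesses for $u$, take the non-open members of $X(a)$ and the elements $(b,i+1)$ for open $b\in X(a)$, with their original labels. Every other pair $(u,v)$ is regular. This is inherited if $v$ is non-open, and follows from (Q3) otherwise. So $u$ is served. ∎

### 3.2. Small quasi-realizations

For an element $a$ of a frame, put
$$\sigma(a)=\sum_{e\in E^+}\#\{b\succeq a: b\text{ receives }e\}.$$
No summand increases as $a$ moves upwards. Call $a$ *final* if $\sigma(b)<\sigma(a)$ for all $b\succ a$. Call the frame *capped* if every $a$ has a final $b\succeq a$ with $\sigma(b)=\sigma(a)$. Finite frames are capped.

**Lemma 5.** *A scheme with a realization has a capped quasi-realization.*

*Proof.* In the given realization, let $G(a)=\{b\succeq a:\sigma(b)=\sigma(a)\}$, and let $\Gamma(a)$ be the set of colours in $G(a)$. Let $U_d(a)$ be the set of elements of colour $d$ above $a$, and $D_d(a)$ the set of all other elements of colour $d$. Call $x$ *recurrent* if

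- (i) $G(x)$ contains no final element;
- (ii) the set $\Gamma(y)$ and the numbers $\#U_d(y)$, $\#D_d(y)$ ($d\in C$) are the same for all $y\in G(x)$;
- (iii) every colour in $\Gamma(x)$ is carried by many elements strictly below $x$.

Under (i) and (ii), every $y\in G(x)$ starts a strictly ascending sequence in $G(x)$ in which each colour of $\Gamma(x)$ occurs infinitely often.

If $G(a)$ has no final element, then it has a recurrent one. Indeed, the quantities in (ii) are monotone on $G(a)$ and take finitely many values, so some $x\in G(a)$ satisfies (i) and (ii). A sufficiently late member of the sequence starting at $x$ satisfies (iii) as well.

For every recurrent $x$, add a new open clique $\Lambda_x$ with $N+2$ elements of each colour in $\Gamma(x)$. For old $a$ and recurrent $x,x'$, put
$$a\prec\Lambda_x\iff a\preceq x,\qquad \Lambda_x\prec a\iff x\preceq a\text{ and }\sigma(a)<\sigma(x),$$
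$$\Lambda_x\prec\Lambda_{x'}\iff x\preceq x'\text{ and }\sigma(x')<\sigma(x).$$
This defines a preorder that agrees with the old one on old elements and satisfies (Q2).

*The new frame is capped.* An old element below $\Lambda_x$ already had infinitely many elements of each colour in $\Gamma(x)$ above it. Hence $\sigma$ is unchanged on old elements.

We claim that $\sigma$ takes the value $\sigma(x)$ on $\Lambda_x$. If $e$ is received by a colour in $\Gamma(x)$, both summands for $e$ equal $N+2$. Otherwise the old receivers of $e$ above $x$ are exactly those above $\Lambda_x$, and if a new receiver lies above $\Lambda_x$, so do infinitely many old ones. This proves the claim. Thus the new elements are final. Old final elements remain final, so the frame is capped.

*Condition (Q3).* Let $b\in\Lambda_x$ have colour $d$, and first let $a$ be old. If $a\preceq x$, then $U_d(a)$ is infinite, giving Pos. Otherwise $D_d(a)$ has many elements by (iii), giving Neg.

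Now let $a\in\Lambda_{x'}$, and pick $y\in G(x')$ of the same colour as $a$. If $a\preceq b$, then $U_d(x')$ is infinite, so $U_d(y)$ has many elements by (ii), giving Pos. If $a\prec b$ fails, there are two cases. Either $x'\not\preceq x$, whence $y\not\preceq x$, and we apply (iii) to $x$. Or $x\in G(x')$, whence $d\in\Gamma(x')$, and we apply (iii) to $x'$. In both cases $D_d(y)$ has many elements, giving Neg.

*Condition (Q1).* Old elements remain served by (Q3). Let $a\in\Lambda_x$ have colour $c$, and pick $y\in G(x)$ of colour $c$. Call $d$ *rigid* if $d\notin\Gamma(x)$ and $U_d(x)=U_d(y)$. An old element of rigid colour is above $a$ if and only if it is above $y$.

Suppose $d$ is not rigid. Then many elements of colour $d$ are above $y$ in the old frame, and many are not. The same holds for $a$ in the new frame. For $d\in\Gamma(x)$, this follows from the ascending sequence, the definition of $\Lambda_x$ and (iii). For other $d$, we have $U_d(y)\subsetneq U_d(x)$ and $D_d(x)\subsetneq D_d(y)$, so (ii) forces all four sets to have many elements. Therefore $\mathrm{Pos}(c,d)$ and $\mathrm{Neg}(c,d)$ hold, and $a$ has at least $N$ $e$-candidates for every $e\in\mathrm{In}(d)$.

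Lemma 3 now applies to $a$, with $X$ the members of $X(y)$ of rigid colour, labelled by $\lambda_y$. ∎

The next lemma is the heart of the upper bound. Numerical constraints prevent us from duplicating elements freely. Instead we pass to a subset and weaken the order on it.

**Lemma 6.** *From a capped quasi-realization one can obtain a quasi-realization with at most $|C|\cdot2^{(|E|+N)^{O(1)}}$ elements, by deleting elements and weakening the preorder.*

*Proof.* **Witnesses above.** Put $s=|E|(N+2)$ and $L=(s+1)^s$. For each clique $K$ of final elements, choose a set $Y(K)$ of at most $s$ elements above $K$ as follows. For each $e\in E^+$, include $N+2$ receivers of $e$ above $K$, or all of them if there are fewer.

For each $a$, choose a clique $K(a)$ of final elements above $a$ with the same value of $\sigma$. If $a$ is final, this is necessarily its own clique. Each summand of $\sigma$ agrees on $a$ and $K(a)$. Hence, for $e\in E^+$, the set $Y(K(a))$ contains either all receivers of $e$ above $a$ or many of them.

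Let $P(a)$ be the least set that contains $a$ and includes $Y(K(b))$ whenever it contains $b$. All its members are above $a$. A member $b$ of $Y(K(a))$ either lies in $K(a)$, so that $K(b)=K(a)$, or has $\sigma(b)<\sigma(a)$. Induction on $\sigma(a)$ therefore gives
$$|P(a)|\le(s+1)^{\sigma(a)}\le L.$$

**Forced comparisons.** Call a colour $d$ *compulsory* for $a$ if $\mathrm{Neg}(\chi(b),d)$ fails for some $b\succeq a$. In that case, any element of colour $d$ not above $a$ belongs to $X(b)$, so there are at most $N$ such elements.

Call a clique *special* if it contains an element whose own colour is compulsory for it. Take such elements of one colour from $r$ different cliques. In each pair of them, one is not above the other, so $\binom r2\le rN$. Hence there are at most $(2N+1)|C|$ special cliques.

Let $Z$ consist of all colours and all special cliques. Let $Z(a)\subseteq Z$ consist of the colours compulsory for $a$ and the special cliques above $a$. Thus $a\preceq b$ implies $Z(b)\subseteq Z(a)$.

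Write $a\lhd b$ if there is $w$ with $a\preceq w\preceq b$ whose colour is compulsory for $a$. This relation has three properties:

- **(F1)** $a'\preceq a\lhd b\preceq b'$ implies $a'\lhd b'$;
- **(F2)** if $a\preceq b$ and $\mathrm{Neg}(\chi(a),\chi(b))$ fails, then $a\lhd b$;
- **(F3)** if $a\lhd b$ and the clique of $b$ is not special, then $|Z(a)|>|Z(b)|$.

The first two are immediate. For (F3), take $w$ as in the definition. If $\chi(w)\notin Z(b)$, we are done. Otherwise $\chi(w)$ is compulsory for $w$, so the clique of $w$ is special and belongs to $Z(a)$. It does not belong to $Z(b)$, since otherwise it would be the clique of $b$.

**Selection.** Choose a set of *seeds*, consisting of one arbitrary element together with the following, for each $e\in E^-$:

- for each $z\in Z$, $N$ receivers $b$ of $e$ with $z\in Z(b)$, or all of them if there are fewer;
- a set $R_e$ of $L+N$ receivers of $e$ outside special cliques, with $|Z(\cdot)|$ as large as possible, or all of them if there are fewer.

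Let $h_e$ be the maximum of $|Z(b)|$ over receivers $b$ of $e$ outside $R_e$ and outside special cliques, or $-1$ if there are none. Then $|Z(r)|\ge h_e$ for all $r\in R_e$.

For $e\in E^-$, an *$e$-step* leads from $a$ to $b$ if
$$b\in X(a),\quad\lambda_a(b)=e,\quad b\text{ is not a seed},\quad Z(b)\subseteq Z(a),\quad|Z(a)|>h_e.$$
Since $a\not\preceq b$ and $Z(b)\subseteq Z(a)$, the clique of $b$ is not special. Hence $|Z(b)|\le h_e$.

Let $B$ be the closure of the set of seeds under these steps and under passing from $a$ to members of $P(a)$. Neither operation increases $Z(\cdot)$. So a sequence of operations contains at most one $e$-step for each $e$, and
$$|B|\le\big(1+|E|(N|Z|+L+N)\big)\cdot L\cdot(1+NL)^{|E|}.$$
This is within the stated bound.

**The new order.** For $a,b\in B$, put $a\sqsubseteq b$ if $b\in P(a)$ or $a\lhd b$. By (F1), this is a preorder contained in $\preceq$. Keep the colours and the open elements. Cliques can only split, so (Q2) persists. By (F2), Neg holds for every comparison that has been removed, so (Q3) persists too.

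To prove (Q1), fix $a\in B$. Let $X$ consist of those $b\in X(a)\cap B$ for which $a\sqsubseteq b\iff a\preceq b$, labelled by $\lambda_a$. Any other pair $(a,b)$ in $B$ either was regular and has kept its status, or has lost its comparison and is regular by (F2). By Lemma 3, it remains to find $N$ $e$-candidates in the new frame whenever some $b\in X(a)\setminus X$ has label $e$.

If $e\in E^+$, then $b\notin Y(K(a))$. So $Y(K(a))\subseteq P(a)$ contains many receivers of $e$, as required.

If $e\in E^-$, then $b\notin B$, and in particular $b$ is not a seed. Suppose first that some $z$ lies in $Z(b)\setminus Z(a)$. Then $N$ seeds receive $e$ and have $z$ in their $Z$-sets, and none of them is above $a$.

Suppose instead that $Z(b)\subseteq Z(a)$. Then the clique of $b$ is not special, so $|R_e|=L+N$. There is no $e$-step from $a$ to $b$, so $|Z(a)|\le h_e$. By (F3), $a\lhd r$ fails for every $r\in R_e$. At least $N$ members of $R_e$ lie outside $P(a)$, and these are $e$-candidates for $a$. ∎

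Lemmas 4–6 combine as follows.

**Proposition 7.** *There is a bound $\beta=|C|\cdot2^{(|E|+N)^{O(1)}}$ with the following properties. A scheme has a realization if and only if it has a quasi-realization of size at most $\beta$. It has a finite realization if and only if it has a realization of size at most $\beta$.*

### 3.3. The logic $\mathcal{FLC}^m_=1\mathrm T$

Fix a sentence $\varphi$ of the form (1). For $1\le k<m$, a *$k$-system* has finite sets $E$ of labels and $C$ of colours. Each label has a *kind*, which is a fluted $(k+1)$-type. Each colour $c$ has a set $\mathrm{In}(c)\subseteq E$ and a set of boxes over $E$, all of weight at most some $N\ge1$.

A *solution* over $A$ consists of an interpretation of the predicates of arity at most $k+1$, with $T$ transitive, and maps $\chi:A^k\to C$ and $\lambda:A^{k+1}\to E$. We require, for all $\bar a\in A^k$ and $b\in A$:

- **(S1)** the kind of $\lambda(\bar ab)$ is $\mathrm{ftp}[\bar ab]$;
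- **(S2)** $\lambda(b\bar a)\in\mathrm{In}(\chi(\bar a))$;
- **(S3)** the function $x\mapsto\lambda(\bar ax)$ fits some box of $\chi(\bar a)$.

The *initial system* of $\varphi$ is the following $(m-1)$-system. Its labels are the fluted $m$-types, each being its own kind. Its colours are the fluted $(m-1)$-types, and $\mathrm{In}(c)$ consists of the labels extending $c$. Put $N=1+\sum_iM_i$. The boxes of $c$ are those $(W,F)$ of weight at most $N$ such that, whenever $c\models\mu_i$:

- if $\bowtie_i$ is $\ge$, at least $M_i$ members of $W$ satisfy $\gamma_i$;
- if $\bowtie_i$ is $\le$, at most $M_i$ members of $W$, and no members of $F$, satisfy $\gamma_i$.

In a solution, (S1) and (S2) force $\chi(\bar a)=\mathrm{ftp}[\bar a]$, so (S3) makes the structure a model of $\varphi$. Conversely, every model gives a solution. As witnesses for $\bar a$, take $M_i$ suitable elements for each applicable lower bound, and all the elements counted by each applicable upper bound.

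**Lemma 8.** *Let $k\ge2$. Every $k$-system can be converted into a $(k-1)$-system with one box per colour and with solutions over the same domains. Put $q=|E|+|C|+N+2^{\|\varphi\|}$. The new values of $|E|$ and $N$ are polynomial in $q$. The number of new colours and the running time are exponential in $q$.*

*Proof.* Let the new label set $E'$ consist of the pairs $(c,\tau)$, where $c\in C$ and $\tau$ is a fluted $k$-type, which is the kind of the pair. The *profile* of a function $\kappa:Y\to E'$ records how often each value is taken, truncated at $N+1$. The new colours are all maps $p:E'\to\{0,\dots,N+1\}$. The box of $p$ has $p(e')$ copies of each $e'$ in $W$, and $F=\{e':p(e')=N+1\}$. A function fits this box exactly when its profile is $p$.

Say that $\kappa$ *supports* $c\in C$ if there is $\lambda:Y\to E$ fitting a box of $c$ such that, whenever $\kappa(y)=(d,\tau)$, the label $\lambda(y)$ lies in $\mathrm{In}(d)$ and its kind extends $\tau$. This depends only on the profile of $\kappa$. Indeed, a value taken more than $N$ times is taken at some non-witness, whose label may be repeated at will, and $N+1$ occurrences leave room for all the witnesses. Support can therefore be tested by exhaustive search on a domain of size at most $|E'|(N+1)$. Put $\mathrm{In}(p)=\{(c,\tau):p\text{ supports }c\}$.

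Given a solution $(\chi,\lambda)$ of the old system, put $\lambda'(\bar a)=(\chi(\bar a),\mathrm{ftp}[\bar a])$. For $\bar u\in A^{k-1}$, let $\chi'(\bar u)$ be the profile of $x\mapsto\lambda'(\bar ux)$. Conditions (S1) and (S3) are clear. The function $x\mapsto\lambda(b\bar ux)$ shows that $\chi'(\bar u)$ supports $\chi(b\bar u)$, which gives (S2).

Conversely, given a solution $(\chi',\lambda')$, let $\chi(\bar a)$ be the first component of $\lambda'(\bar a)$. By (S2) and (S3), the function $x\mapsto\lambda'(\bar ux)$ supports $\chi(b\bar u)$ for all $b$ and $\bar u$. This provides a function $x\mapsto\lambda(b\bar ux)$. Interpret the $(k+1)$-ary predicates as the kinds of these labels dictate. Since $k+1\ge3$, this does not affect $T$ or equality, and we have a solution of the old system. ∎

**Lemma 9.** *A 1-system with one box per colour can be converted in polynomial time into a scheme with at most $|E|$ labels, at most $|C||E|$ colours and the same $N$, which has realizations over exactly those domains over which the system has solutions.*

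*Proof.* Call a label *diagonal* if its kind makes equality true. The labels of the scheme are the non-diagonal ones, and $E^+$ consists of those whose kind makes $T$ true.

The colours are the pairs $(c,e_0)$ with $e_0\in\mathrm{In}(c)$ diagonal, subject to one of two conditions: either $e_0$ is the only diagonal member of $W_c$ and occurs once, or $W_c$ has no diagonal member and $e_0\in F_c$. The box of $(c,e_0)$ is that of $c$ with diagonal labels deleted. Its In-set consists of the non-diagonal labels in $\mathrm{In}(c)$ whose kinds agree with that of $e_0$ on unary predicates. It is reflexive if the kind of $e_0$ makes $T$ true.

A solution gives a realization in which $a$ has colour $(\chi(a),\lambda(aa))$. Conversely, given a realization, label $aa$ by the second component of the colour of $a$, and label $ab$ by $\lambda_a(b)$ for $b\ne a$. The kinds of these labels define a structure, in which $T$ is transitive by Section 2.2. ∎

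**Theorem 10.** *For $m\ge3$, satisfiability and finite satisfiability for $\mathcal{FLC}^m_=1\mathrm T$ are in $(m-1)$-NExpTime. For $m=2$, they are in 2-NExpTime.*

*Proof.* The case $m=2$ is contained in the case $m=3$, so let $m\ge3$. Compute a normal form and its initial system, in which $|E|$, $|C|$ and $N$ are exponential. After $j\ge1$ applications of Lemma 8, $|E|$ and $N$ are $j$-fold exponential, while $|C|$ and the time spent are $(j+1)$-fold exponential.

Take $j=m-2$ and apply Lemma 9. The bound $\beta$ of Proposition 7 is then $(m-1)$-fold exponential. Guess a frame of size at most $\beta$, together with its open elements, labellings and witnesses, and check (Q1)–(Q3). For finite satisfiability, allow no open elements. ∎

### 3.4. The logic $\mathcal{FL}^2_=1\mathrm T$

Call a scheme *plain* if every member of $W_c$ lies in $F_c$, for every $c$. In a quasi-realization of a plain scheme, all pairs of distinct elements are regular.

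Suppose $\varphi$ has two variables and no counting. Its initial system then has polynomial $N$. In each box of a colour $c$, enlarge $F$ to the set of all labels permitted by the $\exists_{\le0}$-conjuncts that apply to $c$. This set contains all members of $W$. Only exponentially many boxes remain, and we give each its own copy of the colour. Lemma 9 now yields a plain scheme of exponential size. By Proposition 7, it suffices to test plain schemes for finite quasi-realizations, with or without open elements, in polynomial space.

A *cell* $u$ is a non-empty coloured set with at most $N+1$ elements of each colour, declared open or not, together with sets $\Pi_u,\Phi_u\subseteq C$. Let $\xi_u$ be its set of colours. Informally, $\Pi_u$ lists the colours strictly above $u$, and $\Phi_u$ lists those all of whose elements are above $u$. Put
$$u<v\iff\xi_v\cup\Pi_v\subseteq\Pi_u,\quad\Phi_v\subseteq\Phi_u\quad\text{and}\quad\Phi_v\cap\xi_u=\emptyset.$$
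This relation is transitive. Say that $u$ *forces* $v$ if $u\ne v$ and $\Phi_u$ meets $\xi_v$.

A *certificate* is a finite non-empty forest of disjoint cells, in which each child is marked *upper* or *lower*, subject to the following conditions for all cells $u$ and $v$.

- **(C1)** Regarded as a frame with one clique, $u$ satisfies (Q2) and (Q3), and all its pairs are regular. For $c\in\xi_u$, we have $\mathrm{Pos}(c,d)$ for all $d\in\Pi_u$, and $\mathrm{Neg}(c,d)$ for all $d\notin\Phi_u$.
- **(C2)** If $v$ is an upper child of $u$, or $u$ forces $v$, then $u<v$.
- **(C3)** For each $a\in u$, the members of $W_{\chi(a)}$ can be assigned to distinct elements other than $a$, lying in $u$, in children of $u$ or in roots. An element of a cell $v$ that is assigned $e$ must receive $e$. Moreover, $e\in E^+$ exactly when $v=u$, or $v$ is an upper child of $u$, or $u$ forces $v$.

**Lemma 11.** *The elements of a certificate can be ordered to form a quasi-realization.*

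*Proof.* Draw an edge from $u$ to $v$ in the two cases of (C2). Every non-empty path then respects $<$. On a cycle, all the sets $\Phi_u$ would coincide and each cell would satisfy $\Phi_u\cap\xi_u=\emptyset$. So no edge of the cycle would be a forcing edge, which is impossible in a forest. Order the elements by reachability of their cells. The cliques are then the cells.

Let $a\in u$ and $b\in v\ne u$. If $v$ is reachable from $u$, then $\chi(b)\in\Pi_u$. If not, then $\chi(b)\notin\Phi_u$. By (C1), all pairs are regular, and (Q2) and (Q3) hold.

A root or lower child $v\ne u$ is entered only by forcing edges, and $\Phi$ does not grow along paths. So $v$ is reachable from $u$ exactly when $u$ forces $v$. Thus (C3) supplies candidates for all members of $W_{\chi(a)}$, and $a$ is served by Lemma 3. ∎

**Lemma 12.** *A plain scheme with a finite quasi-realization has a certificate whose depth, branching and number of roots are polynomial in $|C|+N$. If the quasi-realization has no open elements, the certificate has no open cells.*

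*Proof.* For each clique $K$, define $\xi_K$, $\Pi_K$ and $\Phi_K$ according to their informal meanings. A *copy* of $K$ is a cell with these data that retains $N+1$ elements of each colour, or all of them if there are fewer. Copies satisfy (C1). If $K\prec M$, then their copies are related by $<$. If $\Phi_K$ meets $\xi_M$, then $K\preceq M$.

Call $M$ *pinned* if $\Phi_M$ meets $\xi_M$. Each colour accounts for at most one pinned clique. For pinned $M$, we have $K\preceq M$ if and only if $\Phi_K$ meets $\xi_M$.

As roots, take one copy of each pinned clique, and $N+1$ copies of each of the following, for all colours $c,d$ for which they exist:

- an unpinned clique $M_d$ containing colour $d$, with $|\Phi_{M_d}|$ as large as possible;
- an unpinned clique $M_{d,c}$ containing colour $d$, with $c\in\Phi_{M_{d,c}}$.

All children will be copies of unpinned cliques. So if a copy of $K$ forces a copy of $M$, then $K\ne M$, hence $K\prec M$, as (C2) requires.

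Let $u$ be a copy of $K$, let $a\in u$, and let $b\in X(a)$ have colour $d$ and lie in the clique $M$. We replace $b$ by an element of colour $d$, using the first applicable case.

1. If $M=K$, use an element of $u$. If $M$ is pinned, use an element of its root. Enough elements were retained to keep these witnesses distinct.
2. If $K\prec M$, create an upper child copying a maximal unpinned clique strictly above $K$ that contains colour $d$.
3. If $\Phi_M\subsetneq\Phi_K$, create a lower child copying $M$. Since $K\not\preceq M$, the cell $u$ does not force this child.
4. If some $c$ lies in $\Phi_M\setminus\Phi_K$, use a root copying $M_{d,c}$. It is not forced, because $K\preceq M_{d,c}$ would give $c\in\Phi_K$.
5. Otherwise $\Phi_M=\Phi_K$, and we use a root copying $M_d$. If $\Phi_K$ met $\xi_{M_d}$, then $\Phi_{M_d}\subseteq\Phi_K$, with equality by maximality. So $M_d$ would be pinned, a contradiction.

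In cases 4 and 5, the $N+1$ copies let us use distinct roots other than $u$. This secures (C3).

Passing to a lower child strictly shrinks $\Phi$. Passing to an upper child does not enlarge $\Phi$, and strictly shrinks the set of colours occurring in unpinned cliques strictly above. So the depth is at most $(|C|+1)^2$. ∎

**Theorem 13.** *Satisfiability and finite satisfiability for $\mathcal{FL}^2_=1\mathrm T$ are in ExpSpace.*

*Proof.* Guess the roots of a certificate as in Lemma 12, and then guess the rest depth-first. Store only the roots, the current branch and the children of its cells. This suffices for all conditions except the forcing clause of (C2).

For that clause, maintain the following for each colour $d$. Over the cells generated so far with $d\in\xi$, keep the unions of the sets $\xi\cup\Pi$ and of the sets $\Phi$. Over those with $d\in\Phi$, keep the intersections of the sets $\Pi$ and of the sets $\Phi$, and the union of the sets $\xi$. Comparing a new cell with these sets checks it against all earlier cells, in both directions.

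The space used is polynomial in the size of the scheme, and Savitch's theorem removes the non-determinism. ∎

## 4. Lower bounds

A *tiling system* consists of a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$ and a tile $\theta_0$. It *tiles the square of side $r$* if some $f:[0,r)^2\to\Theta$ has $f(0,0)=\theta_0$, with horizontally adjacent tiles in $H$ and vertically adjacent tiles in $V$. The usual encoding of machine runs gives the following (cf. [1]).

**Proposition 14.** *For fixed $k\ge1$, it is $k$-NExpTime-hard to decide, given a tiling system and $n$ in unary, whether the system tiles the square of side $t_k(n)$.*

In both reductions below, every model yields a tiling, and every tiling yields a finite model. Each reduction therefore applies to satisfiability and to finite satisfiability. Neither uses equality.

We allow atoms whose arguments form any block of consecutive variables, not necessarily a suffix. This is harmless. Given $p=p_0$, introduce predicates $p_1,p_2,\dots$ of increasing arity, up to $m$, with the universal closures of $p_r\to\forall p_{r+1}$ and $\neg p_r\to\forall\neg p_{r+1}$. Then $p_r$ is a copy of $p$ with $r$ dummy arguments on the right.

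### 4.1. The case of two variables

Put $t=2^n$ and $D=\{0,1\}^2$. A word in $D^t$ encodes a point of the square of side $2^t$, least significant digits first.

Using unary predicates, give each element the following attributes:

- a *sort*, which is $B_0$, $B_1$, $G_0$, $G_1$ or *probe*;
- a *level* in $[0,t]$, written in binary;
- a *digit* and a *carry*, both in $D$;
- a *mode*, which is $\star$, $(0,0)$, $(1,0)$ or $(0,1)$;
- a tile.

By the convention above, the levels of $x_1$ and $x_2$ can be compared by quantifier-free formulas of polynomial size. Say that $a$ *sees* $b$ if $T(a,b)$, and that it *misses* $b$ otherwise. The first four conjuncts of our sentence are imposed for $i=0,1$.

- **(A1)** Every element of sort $B_i$ or $G_i$ and level $j>0$ sees an element of the same sort and level $j-1$.
- **(A2)** At most one $B_i$-element has level $0$.
- **(A3)** Every $G_i$-element misses some $B_i$-element of the same level and digit.
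- **(A4)** For each $\delta\in D$, every $G_i$-element of level $j$ misses at most one $B_i$-element of level $j+1$ and digit $\delta$.

An element $a_j$ of sort $B_i$ or $G_i$ has *address* $s_1\cdots s_j$ if it starts a $T$-path $a_j,\dots,a_0$ within its sort, where $a_h$ has level $h$ and, for $h\ge1$, digit $s_h$. By (A1), every such element has at least one address.

**Lemma 15.** *If a $G_i$-element $g$ has address $s$, then at most one $B_i$-element has address $s$, and $g$ misses any such element.*

*Proof.* We use induction on $j=|s|$. For $j=0$, apply (A2) and (A3).

Let $s=s'\delta$, and let $g'$ be a $G_i$-element with address $s'$ seen by $g$. Suppose the $B_i$-element $b$ has address $s$. It sees a $B_i$-element with address $s'$, which $g'$ misses by the inductive hypothesis. By transitivity, $g'$ misses $b$. By (A4), $b$ is the only $B_i$-element of level $j$ and digit $\delta$ that $g'$ misses. This proves uniqueness.

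By (A3), $g$ misses some $B_i$-element of level $j$ and digit $\delta$. Since $g$ sees $g'$, that element is also missed by $g'$, so it is $b$. ∎

The probes generate all addresses and perform addition. The operations $\wedge$ and $\oplus$ on $D$ act componentwise.

- **(A5)** For each mode and digit, there is a probe of level $1$ with that mode and digit. Its carry equals its mode, unless the mode is $\star$.
- **(A6)** A probe of level $j<t$, digit $\delta$ and carry $\kappa$ sees, for each $\delta'\in D$, a probe of the same mode with level $j+1$, digit $\delta'$ and carry $\delta\wedge\kappa$.
- **(A7)** If a probe has mode $\star$, level $j$ and digit $\delta$, then every $G_0$- or $G_1$-element of level $j$ that it sees has digit $\delta$. If $j=t$, it sees an element of level $t$ of each of these two sorts.
- **(A8)** If a probe has any other mode, level $j$, digit $\delta$ and carry $\kappa$, then the $B_0$-elements of level $j$ that it sees have digit $\delta$, and the $B_1$-elements of level $j$ that it sees have digit $\delta\oplus\kappa$.
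- **(A9)** If, in (A8), $j=t$ and $\delta\wedge\kappa=(0,0)$, then the probe sees a $B_0$-element and a $B_1$-element of level $t$, whose tiles form a pair in the identity relation, in $H$ or in $V$, according as the mode is $(0,0)$, $(1,0)$ or $(0,1)$.
- **(A10)** Some element sees a $B_0$-element of level $t$ with tile $\theta_0$, and sees no $B_0$-element with a digit other than $(0,0)$.

Each condition is a two-variable fluted sentence of polynomial size. For (A9), take a disjunction over the permitted pairs of tiles.

**Theorem 16.** *Satisfiability and finite satisfiability for $\mathcal{FLC}^21\mathrm T$ are 2-NExpTime-hard, even if the only quantifiers are $\exists$, $\forall$ and $\exists_{\le1}$.*

*Proof.* Take a model of (A1)–(A10). For every mode $\mu$ and every $s\in D^t$, there is a $T$-path of probes of mode $\mu$ and levels $1,\dots,t$ whose digits spell $s$. Every probe on the path sees whatever the last one sees.

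For $\mu=\star$, (A7) gives $G_0$- and $G_1$-elements with address $s$. By Lemma 15, each of $B_0$ and $B_1$ has at most one element with address $s$.

For $\mu\ne\star$, the carries along the path are those of the addition $s+\mu$. If $s+\mu$ lies in the square, (A8) and (A9) give a $B_0$-element with address $s$ and a $B_1$-element with address $s+\mu$, with suitably related tiles. Taking $\mu=(0,0)$, both elements with address $s$ exist and have a common tile $f(s)$. The other two modes show that $f$ respects $H$ and $V$. By (A10), $f(0,0)=\theta_0$.

Conversely, let $f$ be a tiling. For each word $s$ over $D$ of length at most $t$, create elements $b^i_s$ of sort $B_i$ and $g^i_s$ of sort $G_i$. If $s$ is non-empty, also create a probe $p^\mu_s$ of each mode $\mu$. All these have level $|s|$, and their digit is the last letter of $s$, or $(0,0)$ if $s$ is empty. Carries are as dictated by (A5) and (A6), starting from $(0,0)$ in mode $\star$. For $|s|=t$, give $b^i_s$ the tile $f(s)$.

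Let $b^i_s$ see $b^i_u$, and let $g^i_s$ see $g^i_u$, whenever $u$ is a proper prefix of $s$. Let $g^i_s$ see $b^i_u$ whenever $|u|\le|s|+1$ and $s$ is not a prefix of $u$. This relation is transitive. Among the $B_i$-elements of level at most $|s|+1$, the element $g^i_s$ misses exactly $b^i_s$ and the elements $b^i_{s\delta}$. So (A1)–(A4) hold.

Finally, let $p^\mu_s$ see $p^\mu_u$ whenever $s$ is a proper prefix of $u$. For $|s|=t$, let $p^\star_s$ see $g^0_s$ and $g^1_s$. For $|s|=t$ and $\mu\ne\star$, let $p^\mu_s$ see $b^0_s$ and $b^1_{s+\mu}$ if $s+\mu$ lies in the square. Take the transitive closure, which adds only pairs that start at probes. Then (A5)–(A9) hold, and the probe of mode $(0,0)$ whose word encodes the origin witnesses (A10). ∎

### 4.2. The case of three or more variables

Theorem 16 already matches Theorem 10 for $m\le3$. For larger $m$, and for the logics without counting, we need large counters. Fix $m\ge3$ and write $t_k$ for $t_k(n)$. Write $v[p]$ for the $p$th binary digit of $v$.

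A *register* of *rank* $k\ge1$ and arity $\ell\ge1$, where $k+\ell\le m$, is a symbol interpreted as a function $A^\ell\to[0,t_k)$. We reserve a unary register $I_k$ of rank $k$ for each $k\le m-2$.

A *register sentence* is a conjunction of $m$-variable fluted sentences, without counting or equality, and of *declarations*. Besides ordinary atoms, the sentences may use the following on any block of consecutive variables, where $R$ and $S$ have the same rank $k$ and the same arity:

- (a) $R(\bar x)=0$ and $R(\bar x)=S(\bar x)$;
- (b) $R(\bar x)[I_{k-1}(z)]=1$, on the block $z\bar x$, if $k\ge2$;
- (c) $R(x_i\cdots x_{j-1})\ne S(x_{i+1}\cdots x_j)$, in positive positions only.

Thus equalities between overlapping blocks may occur in the antecedents of universally quantified implications. A declaration is the universal closure of
$$S(\bar x)=R(\bar x)+1\pmod{t_k},\qquad S(\bar xy)=R(\bar x)\qquad\text{or}\qquad S(z\bar x)=R(\bar x),$$
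where $R$ and $S$ have the same rank $k$.

Declarations provide registers $\mathrm{First}$, $\mathrm{Last}$ and $\mathrm{Next}$ of rank $k$ and any arity up to $m-k$. They return, respectively, $I_k$ of the first argument, $I_k$ of the last argument, and $\mathrm{First}+1$. For $k\le m-2$, let $\mathrm{Onto}_k$ be the sentence
$$\forall x\exists y\,\big(\mathrm{Next}(xy)=\mathrm{Last}(xy)\big),$$
together with these declarations. It mentions only registers of rank $k$, and it forces $I_k$ to be surjective.

**Lemma 17.** *A register sentence that includes $\mathrm{Onto}_1,\dots,\mathrm{Onto}_{m-2}$ can be converted, in time polynomial in its size and $n$, into an $\mathcal{FL}^m1\mathrm T$-sentence satisfiable over the same domains.*

*Proof.* We eliminate the registers of highest rank $k+1\ge2$ in favour of registers of rank $k$. Below, $I=I_k$, and First, Last and Next have rank $k$. All displayed formulas are universally closed. The conjunct $\mathrm{Onto}_k$ is untouched, so $I$ is surjective in every model considered.

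For each $R$ of rank $k+1$ and arity $\ell$, introduce $(\ell+1)$-ary predicates $R^\leftarrow$ and $R^\rightarrow$, with the axiom
$$\mathrm{First}(z\bar x)=\mathrm{Last}(\bar xy)\ \to\ \big(R^\leftarrow(z\bar x)\leftrightarrow R^\rightarrow(\bar xy)\big).\tag{2}$$
Since $I$ is surjective, (2) holds exactly when there is a function $R$, necessarily unique, such that $R^\leftarrow(z\bar x)$ expresses $R(\bar x)[I(z)]=1$ and $R^\rightarrow(\bar xy)$ expresses $R(\bar x)[I(y)]=1$. We translate each use of $R$ accordingly.

*Atoms (a) and (b).* Replace the atoms (a) by fresh predicates, defined to be equivalent to $\forall y\,\neg R^\rightarrow(\bar xy)$ and $\forall y(R^\rightarrow(\bar xy)\leftrightarrow S^\rightarrow(\bar xy))$, respectively. Replace (b) by $R^\leftarrow(z\bar x)$.

*Atoms (c).* Write the atom as $R(\bar u)\ne S(\bar v)$, where $\bar u$ and $\bar v$ are the prefix and suffix of length $\ell$ of a block $\bar w$ of length $\ell+1$. Introduce a register $P$ of rank $k$ and predicates $g$ and $h$, all of arity $\ell+1$, with the axioms
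$$\mathrm{First}(z\bar u)=P(\bar w)\to\big(R^\leftarrow(z\bar u)\leftrightarrow g(\bar w)\big),$$
$$P(\bar w)=\mathrm{Last}(\bar vy)\to\big(S^\rightarrow(\bar vy)\leftrightarrow h(\bar w)\big).$$
These say that $g(\bar w)$ and $h(\bar w)$ are the digits of $R(\bar u)$ and $S(\bar v)$ at position $P(\bar w)$. Replace the atom by $g(\bar w)\oplus h(\bar w)$. This formula implies the atom. It is equivalent to the atom if $P$ points to a differing digit whenever there is one. As the atom occurs only positively, satisfiability is preserved in both directions.

*Declarations.* The declaration $S(\bar xy)=R(\bar x)$ becomes $S^\leftarrow(z\bar xy)\leftrightarrow R^\leftarrow(z\bar x)$. The declaration $S(z\bar x)=R(\bar x)$ becomes $S^\rightarrow(z\bar xy)\leftrightarrow R^\rightarrow(\bar xy)$. For $S=R+1$, represent the carry digits by a further pair $K^\leftarrow,K^\rightarrow$ satisfying (2), and write
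$$I(y)=0\to K^\rightarrow(\bar xy),\qquad S^\rightarrow(\bar xy)\leftrightarrow\big(R^\rightarrow(\bar xy)\oplus K^\rightarrow(\bar xy)\big),$$
$$\big(\mathrm{Next}(z\bar x)=\mathrm{Last}(\bar xy)\wedge I(y)\ne0\big)\to\big(K^\rightarrow(\bar xy)\leftrightarrow(K^\leftarrow(z\bar x)\wedge R^\leftarrow(z\bar x))\big).$$

Since $(k+1)+\ell\le m$, the new registers, of rank $k$ and arity at most $\ell+1$, are legal. The new axioms use at most $\ell+2\le m$ variables. Each round multiplies the number of symbols by at most a constant depending on $m$.

After $m-2$ rounds, only rank $1$ remains. Replace each remaining register by $n$ predicates holding its digits. Its atoms and declarations then become Boolean formulas of size polynomial in $n$. ∎

Registers of rank $m-1$ can only be unary, so the sentence $\mathrm{Onto}_{m-1}$ is not available. Transitivity takes its place.

**Theorem 18.** *For $m\ge3$, satisfiability and finite satisfiability for $\mathcal{FL}^m1\mathrm T$ are $(m-1)$-NExpTime-hard.*

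*Proof.* Put $I=I_{m-2}$ and $t=t_{m-2}$. Take unary registers $X,Y$ of rank $m-1$, and declare $X^+=X+1$ and $Y^+=Y+1$. Using unary predicates, give each element a tile and a digit in $D$, and mark some elements as *nodes*. We add the following conjuncts to $\mathrm{Onto}_1,\dots,\mathrm{Onto}_{m-2}$.

- **(B1)** For each digit, there is a node $x$ with that digit and $I(x)=0$.
- **(B2)** For each digit, every node $x$ sees an element $y$ with that digit and $I(y)=I(x)+1\pmod t$, which is a node unless $I(y)=0$.
- **(B3)** If a node $x$ sees $y$, then $(X(y)[I(x)],Y(y)[I(x)])$ is the digit of $x$.
- **(B4)** If $X(x)=0$ and $Y(x)=0$, then $x$ has tile $\theta_0$.
- **(B5)** If $X^+(x)=X(y)$, $Y(x)=Y(y)$ and $X(y)\ne0$, then the tiles of $x$ and $y$ form a pair in $H$. The same holds for $V$, with $X$ and $Y$ exchanged.

This is a register sentence. The equation in (B2) is the atom $\mathrm{Next}(xy)=\mathrm{Last}(xy)$, condition (B3) uses atoms (b), and (B5) uses atoms (c) positively.

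Take a model and a point $(u,v)$ of the square of side $t_{m-1}=2^t$. By (B1) and (B2), there is a $T$-path $a_0,\dots,a_t$ in which, for $p<t$, the element $a_p$ is a node with $I(a_p)=p$ and digit $(u[p],v[p])$. By transitivity and (B3), $X(a_t)=u$ and $Y(a_t)=v$. Choose one such element for each point. By (B4) and (B5), the tiles of these elements form a tiling.

Conversely, given a tiling $f$, take as domain the words $w$ over $D$ with $1\le|w|\le t+1$. Let $T$ be the proper prefix relation. The nodes are the words of length at most $t$, and the digit of a word is its last letter. Put $I_k(w)=(|w|-1)\bmod t_k$ for $k\le m-2$. Let $(X(w),Y(w))$ be the point encoded by the first $t$ letters of $w$, padded with zeros if necessary, and give $w$ the tile that $f$ assigns to this point. With the declared registers interpreted accordingly, this is a finite model.

Lemma 17 and Proposition 14 complete the proof. ∎

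*Proof of Theorem 1.* The upper bounds are Theorems 10 and 13. The lower bounds are Theorems 16 and 18, together with the ExpSpace-hardness of satisfiability for $\mathcal{FL}^21\mathrm T$ proved in [12]. The last of these also applies to finite satisfiability, because that logic has the finite model property [10]. ∎

## 5. Conclusions

We have determined the complexity of satisfiability and finite satisfiability for the fluted fragment with one transitive relation, for every number of variables from two upwards, with or without equality and with or without counting. Equality never changes the complexity, although it destroys the finite model property. Counting changes the classification only for two variables, where ExpSpace-completeness gives way to 2-NExpTime-completeness.

The proof of Theorem 10 also shows that, for $m\ge3$, every finitely satisfiable sentence has a model of $(m-1)$-fold exponential size. Since that proof is uniform in $m$, the logic with no bound on the number of variables is Tower-complete in the sense of [15], the lower bound coming from [9].

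A second transitive relation leads to undecidability in the presence of either equality [11] or counting [12]. We do not know whether the periodic counting quantifiers of [5] can be combined with one transitive relation. Lemma 6 does not extend to them directly, since deleting elements does not preserve the residue of the number of successors.
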